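\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\Sch{\mathrm S}
\newcommand\T{\mathbf T}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}{\Large\bf A Bochner theorem for pair correlation functions\\[1mm] of point processes}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent Let $\sigma$ be a non-atomic Radon measure on a locally compact Polish space $X$, and let $g=1+h$ be a symmetric function on $X^2$. The realizability problem asks whether some point process has intensity $\sigma$ and pair correlation function $g$. It is necessary that $g\ge0$ and that the covariance operator $\mathbf 1+\mathbf h$ be nonnegative. We prove that these two conditions are also sufficient, after an arbitrarily small reduction of the intensity, provided $h$ is bounded, has bounded row integrals, and gives little weight to short cycles. The density need not be small, the constants do not depend on $X$, and $g$ is realized exactly. It follows that, in any fixed dimension, every strictly positive function $1+\hat u$, with $u\in L^1\cap L^\infty$ real and even, is the structure factor of a stationary point process at all large densities. It also follows that the Torquato--Stillinger conjecture on high-dimensional sphere packings holds, up to a factor $1-o(1)$ in the density, for radial $g$ under dimension-free bounds and at covering fractions $O(2^{-d})$. In particular, the step function is realizable up to the covering fraction $(1-o(1))2^{-d}$. This is sharp and improves the bound $e^{-1}2^{-d}$ of Ambartzumian and Sukiasian. We also show that the conjecture is false if no a priori bounds are imposed.
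}

\section{Introduction}

A population living in a space $X$ is described by a configuration $\gamma$, that is, by a locally finite set of points, which one identifies with the sum of the Dirac masses at these points. Counting ordered $n$-tuples of distinct points of $\gamma$ gives a measure $(\gamma)_n$ on $X^n$, the spatial falling factorial. Finkelshtein, Kondratiev, Lytvynov and Oliveira \cite{FKLO} developed the combinatorics of these measures. In particular, they constructed the Stirling operators, which express the tensor powers $\gamma^{\otimes n}$ through the falling factorials and conversely.

When $\gamma$ is random, the expectations $\theta^{(n)}=\E(\gamma)_n$ are its {\it correlation measures}, and the Stirling operators convert them into moments. This calculus leads to an inverse question: which measures $\theta^{(n)}$ actually come from a point process? If the whole sequence is given, answers can be found in \cite{Lenard,BKKL,IK}. In applications, however, one knows only the first two terms,
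\begin{equation}\label{real}
\theta^{(1)}=\sigma,\qquad \theta^{(2)}=g\,\sigma^{\otimes2}.
\end{equation}
These are what a scattering experiment measures and what the closed moment equations of spatial ecology \cite{DLM} predict. The pair $(\sigma,g)$ is called {\it realizable} if \eqref{real} holds for some point process. The problem of recognizing such pairs goes back at least to Yamada \cite{Yamada}.

Put $h=g-1$, and let $\mathbf h$ be the integral operator in $L^2(\sigma)$ with kernel $h$. Under \eqref{real}, the variance of $\int u\,d\gamma$ equals $((\mathbf 1+\mathbf h)u,u)$. Hence every realizable pair satisfies
\begin{equation}\label{nec}
g\ge0,\qquad \mathbf 1+\mathbf h\ge0.
\end{equation}
For translation invariant data on $\R^d$ with density $\rho$, the second inequality says that the {\it structure factor} $S(k)=1+\rho\hat h(k)$ is nonnegative. For covariances of real-valued random fields, positivity is sufficient, by Bochner's theorem and the existence of Gaussian fields. For point processes it is not. The known necessary and sufficient conditions \cite{KLS2,LM} involve all quadratic polynomials that are nonnegative on configurations, and these have no usable description.

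The general sufficient conditions known to us require a low density. Ambartzumian and Sukiasian \cite{AS} proved realizability when $0\le g\le1$ and $\rho\int(1-g)\le e^{-1}$. Kuna, Lebowitz and Speer \cite{KLS1} extended this, again at low density, to certain functions that exceed $1$; see also \cite{CL}. For $g\le1$, conditions \eqref{nec} allow $\rho\int(1-g)\le1$. To our knowledge, the resulting gap of a factor $e$ has not been closed even for the step function $g=\chi_{\{|x|\ge1\}}$, which was studied numerically in \cite{CTS}.

Torquato and Stillinger \cite{TS} conjectured that, for packings of equal balls in sufficiently high dimension, conditions \eqref{nec} are sufficient. Their evidence includes a solvable model \cite{TSghost} whose pair correlation function approaches the step function as $d\to\infty$. The conjecture would give packings that are exponentially denser than the known ones.

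The purpose of this paper is to prove the sufficiency of \eqref{nec} in a general setting that includes both high densities and high dimensions. Think of $|h|$ as a weighted graph on $X$. We assume that its degrees are bounded by an arbitrary constant, and that it has few short cycles. Our main result (Theorem~\ref{main}) states that \eqref{nec} then implies the realizability of $((1-\delta)\sigma,g)$, where $\delta>0$ is as small as we please.

The paper is arranged as follows. Section~\ref{prelim} fixes the notation. In Section~\ref{theorem} we state the main theorem and reduce it to the case of a finite measure $\sigma$.

In Section~\ref{birth} we study birth processes by means of the difference operators $D_x$ and the Poisson functional, in the notation of \cite{FKLO}. The propagation of differences follows the standard method for particle systems \cite[Chapter~I]{Liggett}. Our use of second differences is close to that in second order Poincar\'e inequalities \cite{LPS}.

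In Section~\ref{approx} we grow a configuration in time $t\in[0,1]$, with a birth rate whose mean response to an existing point is close to $\mathbf h(\mathbf 1+t\mathbf h)^{-1}$. This is the direct correlation function of Ornstein and Zernike. The process obtained has nearly the right pair correlations, both pointwise and in operator norm.

In Section~\ref{exact} we remove the error completely by a thinning with correlated coins. Here we use Krivine's sine trick \cite{Krivine} and a selection lemma for Poisson processes, proved in the Appendix. That lemma adapts the barrier method of Batson, Spielman and Srivastava \cite{BSS}, in the online form of Cohen, Musco and Pachocki \cite{CMP}.

Section~\ref{appl} contains the applications. Theorem~\ref{highdens} shows that, at high density, strict positivity is enough for a given function to be a structure factor. Numerical constructions of processes with prescribed structure factors were given in \cite{ZT}. Theorem~\ref{highdim} proves the Torquato--Stillinger conjecture, up to a factor $1-o(1)$ in the density, under dimension-free bounds on $g$ and at covering fractions up to any fixed multiple of $2^{-d}$. The relevant geometric fact, that distinct balls of a packing have few common neighbors, also underlies \cite{CJMS}. In particular, the gap of a factor $e$ closes as $d\to\infty$ (Corollary~\ref{step}). We then show that the step function does not reach its terminal density on the line, and that the conjecture is false in its unrestricted form.

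We do not reach the exponentially larger densities considered in \cite{TS}, and we obtain no new bound on the packing density. Section~\ref{open} discusses what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Correlation measures}

Throughout, $X$ is a locally compact Polish space and $\sigma$ is a non-atomic positive Radon measure on $X$. All functions are real-valued and measurable. A point process is a random configuration $\gamma$, and we write $\langle\gamma,u\rangle=\sum_{x\in\gamma}u(x)$. If $\theta^{(n)}=\rho_n\,\sigma^{\otimes n}$, then $\rho_n$ is the $n$th {\it correlation function}. The identity
\begin{equation}\label{stirling}
\gamma^{\otimes n}=\sum_{k=1}^n\mathbf S(n,k)^*(\gamma)_k
\end{equation}
from \cite{FKLO}, where $\mathbf S(n,k)$ are the Stirling operators of the second kind, gives for $n=2$
\begin{equation}\label{var}
\Var\langle\gamma,u\rangle=\int_X u^2\rho_1\,d\sigma+\int_{X^2}(u\otimes u)(\rho_2-\rho_1\otimes\rho_1)\,d\sigma^{\otimes2}.
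\end{equation}
Retaining the points independently with a fixed probability multiplies the intensity by this probability and does not change $g$. So realizability passes from $(\sigma,g)$ to $(t\sigma,g)$ for $0<t<1$.

We say that a point process satisfies the {\it Ruelle bound} with constant $C$ if $\theta^{(n)}\le(C\sigma)^{\otimes n}$ for all $n$. This is the case for any random subset of a Poisson process with intensity $C\sigma$.

\begin{lemma}\label{compact}
A sequence of point processes satisfying the Ruelle bound with a common constant has a subsequence that converges in distribution to a point process satisfying the same bound. Along this subsequence, the correlation measures converge vaguely.
\end{lemma}

\begin{proof}
By \eqref{stirling}, each moment of the number of points in a compact set is bounded along the sequence. This gives tightness in the space of counting measures with the vague topology. It also gives uniform integrability of $\langle(\gamma)_n,f\rangle$ for continuous compactly supported $f$, and these functions of $\gamma$ are continuous. The limit has no multiple points, since its second correlation measure vanishes on the diagonal.
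\end{proof}

\subsection{Kernels}

A {\it kernel} is a bounded function on $X^2$. We write $\|a\|_\infty=\sup|a|$ and, for a symmetric kernel $a$,
$$\|a\|_\Sch:=\sup_{x\in X}\int_X|a(x,y)|\,\sigma(dy).$$
The corresponding integral operator is denoted by the bold letter $\mathbf a$, and its norm in $L^2(\sigma)$ by $\|\mathbf a\|$. By Schur's test, $\|\mathbf a\|\le\|a\|_\Sch$. The norm of a function in $L^2(\sigma)$ or $L^2(\sigma^{\otimes2})$ is denoted by $\|\cdot\|_2$. We put
$$(a\circ a')(x,y):=\int_Xa(x,z)a'(z,y)\,\sigma(dz),$$
and $a^{\circ n}$ is the $n$-fold composition. For symmetric $a\ge0$ we have $a^{\circ4}(x,x)=\|a^{\circ2}(x,\cdot)\|_2^2$. Hence the Cauchy--Schwarz inequality gives
\begin{equation}\label{three}
\|a^{\circ3}\|_\infty^2\le\|a\|_\infty\|a\|_\Sch\,\sup_xa^{\circ4}(x,x),\qquad
\|a^{\circ n}\|_\infty\le\|a\|_\Sch^{n-3}\|a^{\circ3}\|_\infty,\quad n\ge3.
\end{equation}

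\subsection{Difference operators and the Poisson functional}

Let $\ddot\Gamma_0(X)$ be the set of finite configurations in which multiple points are allowed. For a function $F$ on $\ddot\Gamma_0(X)$, put $D_yF(\gamma):=F(\gamma+\delta_y)-F(\gamma)$. These operators commute, and
\begin{equation}\label{leibniz}
D_y(FG)=F\,D_yG+(D_yF)\,G(\cdot+\delta_y).
\end{equation}
For finite $\sigma$, we denote by $\E_\sigma$ the Poisson functional, i.e., the expectation with respect to the Poisson process with intensity $\sigma$. We use the Mecke identity in its multivariate form \cite[Theorem~4.4]{LP}: the expectation of a sum over tuples of distinct Poisson points is computed by adding these points to the process and integrating over their positions.

\section{The realizability theorem}\label{theorem}

\begin{theorem}\label{main}
For any $\Lambda\ge1$ and $\delta\in(0,1)$ there exist $\varepsilon>0$ and $C<\infty$ with the following property. Let $\sigma$ be a non-atomic positive Radon measure on a locally compact Polish space $X$, let $g:X^2\to[0,\infty)$ be symmetric, and let $h=g-1$. Assume that
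\begin{itemize}
\item[\rm(A)] $\|h\|_\infty\le\Lambda$ and $\|h\|_\Sch\le\Lambda$;
\item[\rm(B)] $|h|^{\circ2}(x,y)\le\varepsilon$ whenever $g(x,y)>0$, and $|h|^{\circ4}(x,x)\le\varepsilon$ for all $x$;
\item[\rm(P)] $\mathbf 1+\mathbf h\ge0$.
\end{itemize}
Then $((1-\delta)\sigma,g)$ is realized by a point process that satisfies the Ruelle bound with constant $C$. If $X=\R^d$ and both $\sigma$ and $g$ are translation invariant, this process can be chosen stationary.
\end{theorem}

\begin{remark}\label{weak}
Given (A), condition (B) holds if $\|h\|_\infty\le\varepsilon\Lambda^{-3}$. But (B) also allows hard cores, where $h=-1$, and peaks of any height up to $\Lambda$.
\end{remark}

\begin{remark}
The factor $1-\delta$ cannot be omitted. Let $\sigma(X)=N$ be large and not an integer, and let $h\equiv-1/N$. Then (A), (B), (P) hold, but by \eqref{var} the total number of points would be equal to $N$ almost surely. Proposition~\ref{line} below shows that (B) cannot be omitted either.
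\end{remark}

We will deduce the theorem from the following statement, whose proof occupies Sections~\ref{birth}--\ref{exact}.

\begin{proposition}\label{finite}
For any $\Lambda\ge1$ and $\delta,\kappa\in(0,1)$ there exist $\varepsilon>0$ and $C<\infty$ such that the following holds. If $\sigma$ is finite, $g\ge0$ is symmetric, {\rm(A)} and {\rm(B)} are satisfied, and $\mathbf 1+\mathbf h\ge\delta\mathbf 1$, then $(\kappa\sigma,g)$ is realized by a point process that satisfies the Ruelle bound with constant $C$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Restrict $(1-\delta/2)\sigma$ to a compact set. Conditions (A) and (B) are preserved, and the new operator $\mathbf 1+\mathbf h$ is bounded below by $\delta/2$. Apply Proposition~\ref{finite} with $\delta/2$ in place of $\delta$ and with $\kappa=(1-\delta)/(1-\delta/2)$. Now let the compact sets exhaust $X$ and use Lemma~\ref{compact}.

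In the invariant case, average the law of the process over translations by vectors from $[-j,j]^d$. This changes neither the first two correlation measures nor the Ruelle bound. Any limit point as $j\to\infty$ is stationary.
\end{proof}

In Sections~\ref{birth}--\ref{exact} we work under the assumptions of Proposition~\ref{finite}. The letter $C$ stands for constants that depend only on $\Lambda,\delta,\kappa$. The symbol $o(1)$ stands for a quantity whose modulus is bounded by a function of $\Lambda,\delta,\kappa,\varepsilon$ that tends to zero with $\varepsilon$. Thus all estimates are uniform in points, times and configurations, and none depends on $\sigma(X)$. We always take $\varepsilon$ sufficiently small.

\section{Birth processes and difference operators}\label{birth}

Let $a\ge0$ be a symmetric kernel such that
\begin{equation}\label{a}
\|a\|_\infty+\|a\|_\Sch\le C,\qquad a^{\circ4}(x,x)=o(1),\qquad a^{\circ2}(x,y)=o(1)\ \text{ if }g(x,y)>0.
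\end{equation}
Let $b_t(x,\gamma)\ge0$, where $t\in[0,1]$, $x\in X$, $\gamma\in\ddot\Gamma_0(X)$, satisfy
\begin{gather}
|D_{y_1}\dotsm D_{y_n}b_t(x,\cdot)|\le C_1\,a(x,y_1)\dotsm a(x,y_n),\quad n=0,1,2,3,\label{b1}\\
\E_{t\sigma}\,b_t(x,\cdot)=1,\label{b2}
\end{gather}
where $C_1$ is one of our constants. Both $a$ and $b$ will be chosen in Section~\ref{approx}.

Denote by $(\gamma_t)_{t\in[0,1]}$ the Markov process that starts from the empty configuration and has generator
$$L_tF(\gamma)=\int_Xb_t(x,\gamma)\,D_xF(\gamma)\,\sigma(dx).$$
Let $P_{s,t}$ be its transition operators. Since $b\le C_1$, the configuration $\gamma_1$ can be constructed as a subset of a Poisson process with the finite intensity $C_1\sigma$. In particular, the Kolmogorov equations hold, in integrated form, for functions that grow polynomially in the number of points. If $b\equiv1$, then $\gamma_t$ is Poisson with intensity $t\sigma$.

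Put $\T:=\exp(C_1\mathbf a)$. This operator is symmetric, has norm at most $C$ in $L^1(\sigma)$ and in $L^2(\sigma)$, and satisfies $\T\ell\ge\ell$ for $\ell\ge0$. Let $\hat a$ be the kernel of $\mathbf a\T^3$, that is, $\hat a=\sum_{n\ge0}(3C_1)^na^{\circ(n+1)}/n!$. By \eqref{three} and \eqref{a},
\begin{equation}\label{ahat}
\|\hat a\|_\Sch\le C,\qquad a^{\circ2}\circ\hat a=o(1),\qquad (a\circ\hat a)(x,y)=o(1)\ \text{ if }g(x,y)>0.
\end{equation}

\begin{lemma}\label{diff}
Let $\ell$ be a bounded function on $X$, and suppose $|D_yF|\le\ell(y)$ for all $y$. Then $F_s:=P_{s,t}F$, $s\le t$, satisfies
\begin{equation}\label{d1}
|D_yF_s|\le(\T\ell)(y).
\end{equation}
If, in addition, $|D_yD_zF|\le\ell'(y,z)$ for a kernel $\ell'$, then
\begin{equation}\label{d2}
|D_yD_zF_s|\le\big((\T\otimes\T)(\ell'+C_1\ell'')\big)(y,z),
\end{equation}
where $\ell''(y,z):=\int_Xa(y,x)a(z,x)(\T\ell)(x)\,\sigma(dx)$.
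\end{lemma}

\begin{proof}
By \eqref{leibniz},
$$D_yL_rG=L_rD_yG+\int_XD_yb_r(x,\cdot)\,(D_xG)(\cdot+\delta_y)\,\sigma(dx).$$
Since $\partial_sF_s=-L_sF_s$, Duhamel's formula gives
\begin{equation}\label{duhamel}
D_yF_s=P_{s,t}D_yF+\int_s^tP_{s,r}\Big[\int_XD_yb_r(x,\cdot)\,(D_xF_r)(\cdot+\delta_y)\,\sigma(dx)\Big]dr.
\end{equation}
The functions $D_yF_s$ are bounded by some finite number, because $|F_s-F|\le C_1\sigma(X)\sup\ell$. If $|D_xF_r|\le m_r(x)$ for all $x$ and $r$, then \eqref{duhamel} gives the new bound $\ell+C_1\int_s^t\mathbf am_r\,dr$. Iterating this, starting from a constant, we get \eqref{d1}.

A second application of \eqref{leibniz} shows that $D_zD_yL_rG-L_rD_zD_yG$ is the integral over $x$ of
\begin{multline*}
D_zb_r(x,\cdot)\,(D_xD_yG)(\cdot+\delta_z)+D_yb_r(x,\cdot)\,(D_xD_zG)(\cdot+\delta_y)\\
+D_zD_yb_r(x,\cdot)\,(D_xG)(\cdot+\delta_y+\delta_z).
\end{multline*}
Hence, by Duhamel's formula and \eqref{d1}, a bound $m_r(y,z)$ for $|D_yD_zF_r|$ yields the new bound
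$$\ell'+C_1\ell''+C_1\int_s^t(\mathbf a\otimes\mathbf 1+\mathbf 1\otimes\mathbf a)\,m_r\,dr.$$
Iteration gives \eqref{d2}.
\end{proof}

\begin{lemma}\label{covar}
Let $|D_yF|\le\ell_F(y)$ and $|D_yG|\le\ell_G(y)$ with bounded $\ell_F,\ell_G$. Then
\begin{equation}\label{cov1}
\Cov\big(F(\gamma_t),G(\gamma_t)\big)=\int_0^t\!\int_X\E\big[\big(b_s(x,\cdot)\,D_xP_{s,t}F\cdot D_xP_{s,t}G\big)(\gamma_s)\big]\,\sigma(dx)\,ds,
\end{equation}
and consequently
\begin{equation}\label{cov2}
\big|\Cov\big(F(\gamma_t),G(\gamma_t)\big)\big|\le C_1\int_X(\T\ell_F)(\T\ell_G)\,d\sigma.
\end{equation}
For the Poisson process with intensity $t\sigma$, the modulus of the covariance is at most $\int_X\ell_F\ell_G\,d\sigma$.
\end{lemma}

\begin{proof}
The processes $(P_{s,t}F)(\gamma_s)$ and $(P_{s,t}G)(\gamma_s)$, $0\le s\le t$, are square integrable martingales with deterministic initial values. Formula \eqref{cov1} expresses the expectation of their bracket. Now use \eqref{d1}. In the Poisson case $b\equiv1$, and $D_x$ commutes with $P_{s,t}$.
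\end{proof}

The next lemma says that, as seen from a single location, $\gamma_t$ is close to a Poisson process.

\begin{lemma}\label{poisson}
Suppose that, for some $x\in X$ and $W\ge0$, and for all $y,z\in X$,
$$|D_yF|\le Wa(x,y),\qquad|D_yD_zF|\le Wa(x,y)a(x,z).$$
Then $\E F(\gamma_t)=\E_{t\sigma}F+o(1)W$.
\end{lemma}

\begin{proof}
Let $F_s=P_{s,t}F$. The function $s\mapsto\E_{s\sigma}F_s$ equals $\E F(\gamma_t)$ at $s=0$ and $\E_{t\sigma}F$ at $s=t$. Its derivative is
$$\int_X\E_{s\sigma}\big[(1-b_s(y,\cdot))\,D_yF_s\big]\,\sigma(dy).$$
By \eqref{b2}, the integrand is minus the Poisson covariance of $b_s(y,\cdot)$ and $D_yF_s$. We apply Lemmas~\ref{diff} and~\ref{covar} with $\ell=Wa(x,\cdot)$ and $\ell'=Wa(x,\cdot)\otimes a(x,\cdot)$. The kernel of $\T\mathbf a\T$ is at most $\hat a$, so the derivative is bounded in modulus by
\begin{multline*}
C_1\int_{X^2}\hat a\,(\ell'+C_1\ell'')\,d\sigma^{\otimes2}\\
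=C_1W\,(a^{\circ2}\circ\hat a)(x,x)+C_1^2\int_X(a^{\circ2}\circ\hat a)(y,y)\,(\T\ell)(y)\,\sigma(dy).
\end{multline*}
This is $o(1)W$ by \eqref{ahat}, since $\int\T\ell\,d\sigma\le CW$.
\end{proof}

\section{Approximate realization}\label{approx}

\subsection{The birth rate}

We need a rate whose Poisson mean is multiplied by a prescribed factor $1+c(y)$ when a point $y$ is added. The obvious choice, a multiple of $\prod_{y\in\gamma}(1+c(y))$, is unbounded where $c>0$. The following lemma gives a bounded substitute.

\begin{lemma}\label{rate}
For each $K\ge1$ there is a number $C(K)$ with the following property. Let $t\in[0,1]$, and let $c:X\to[-1,K]$ satisfy $\int|c|\,d\sigma\le K$. Then there is a function $b\ge0$ on $\ddot\Gamma_0(X)$ such that
\begin{gather*}
\E_{t\sigma}b=1,\qquad\E_{t\sigma}b(\cdot+\delta_y)=1+c(y),\\
|D_{y_1}\dotsm D_{y_n}b|\le C(K)\prod_{i=1}^n|c(y_i)|,\\
|D_{y_1}\dotsm D_{y_n}b(\cdot+\delta_y)|\le C(K)\,(1+c(y))\prod_{i=1}^n|c(y_i)|,
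\end{gather*}
for $n=0,1,2,3$. It depends measurably on any parameters on which $c$ depends measurably, and on $t$.
\end{lemma}

\begin{proof}
Write $c=c^+-c^-$. Color the points of a configuration independently: $y$ is red with probability $c^-(y)$, blue with probability $c^+(y)/K$, and uncolored otherwise. Under $\E_{t\sigma}$, the numbers of red and blue points are independent Poisson variables with means $\mu^-\le K$ and $\mu^+\le1$.

Let $\varphi(n)=(2K+2)^{\min\{n,n_0\}}$, and let $Z$ be Poisson with mean $\mu^+$. As $n_0\to\infty$, the ratio $r=\E\varphi(Z+1)/\E\varphi(Z)$ tends to $2K+2$, uniformly in $\mu^+\in[0,1]$. Fix $n_0=n_0(K)$ so that $r\ge K+1$, and put $\beta=K/(r-1)\in(0,1]$. To a colored configuration with $n$ blue points assign the weight $0$ if it has a red point, and the weight
$$e^{\mu^-}\Big(1-\beta+\beta\,\frac{\varphi(n)}{\E\varphi(Z)}\Big)$$
otherwise. The weights are bounded in terms of $K$. Let $b(\gamma)$ be the mean weight over the colorings of $\gamma$.

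Clearly $\E_{t\sigma}b=1$. After adding a red, blue or uncolored point, the Poisson mean of the weight becomes $0$, $1+\beta(r-1)=1+K$ or $1$, respectively. This gives $\E_{t\sigma}b(\cdot+\delta_y)=1+c(y)$. The $n$th difference of the weight vanishes unless all of $y_1,\dots,y_n$ are colored, which has probability at most $\prod|c(y_i)|$. In the presence of $y$ it also vanishes unless $y$ is not red, which has probability $1-c^-(y)\le1+c(y)$.
\end{proof}

We now fix our constants. Put
$$C_0:=C(\Lambda),\quad\eta:=\tfrac12\min\{\kappa,1-\kappa\},\quad\alpha(\tau):=(1+\Lambda)\big(e^{6\Lambda^2\tau^2/\delta}-1\big).$$
Since $\alpha(\tau)=O(\tau^2)$, we can choose $\tau\in(0,\frac12)$ so that
\begin{equation}\label{tau}
\frac{2\kappa^2}{\eta^2}\,\alpha(\tau)\le\frac{\tau}{6C_0}.
\end{equation}
The spectrum of $\mathbf h$ lies in $J:=[-1+\delta,\Lambda]$. Choose a polynomial $q(t,z)$ that differs from $-t/(1+tz)$ by at most $\tau^2$ on $[0,1]\times J$. Define
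$$p_t(z):=z\quad\text{for }t\le2\tau,\qquad p_t(z):=z+z^2q(t,z)\quad\text{for }t>2\tau.$$
Since $z/(1+tz)=z-tz^2/(1+tz)$ and $1+tz\ge\delta$, we have
\begin{equation}\label{poly}
\int_0^1\Big|p_t(z)-\frac z{1+tz}\Big|\,dt\le\frac{3\Lambda^2\tau^2}{\delta},\qquad z\in J.
\end{equation}

Let $N\ge1$ bound the degrees of the polynomials $p_t$. Let $w_t$ be the kernel of $p_t(\mathbf h)-\mathbf h$, a linear combination of $h^{\circ2},\dots,h^{\circ N}$ with bounded coefficients. Put
$$a:=\sum_{n=1}^N|h|^{\circ n},\qquad c_t:=h+gw_t=g(1+w_t)-1.$$
By (A), (B) and \eqref{three}, the kernel $a$ satisfies \eqref{a}, we have $|c_t|\le Ca$, and $w_t=o(1)$ on the set $\{g>0\}$. Thus
\begin{equation}\label{c1}
1+c_t=g\,(1+o(1))\ge0.
\end{equation}
The kernel of $\mathbf c_t-p_t(\mathbf h)$ is $hw_t$, and $\int|hw_t|(x,y)\,\sigma(dy)\le C\sum_{n=3}^{N+1}|h|^{\circ n}(x,x)$. Hence
\begin{equation}\label{c2}
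\|\mathbf c_t-p_t(\mathbf h)\|=o(1).
\end{equation}

Let $b_t(x,\cdot)$ be the function given by Lemma~\ref{rate} for $c=c_t(x,\cdot)$. For $t\le2\tau$ we have $c_t=h$ and take $K=\Lambda$. For $t>2\tau$ we take a sufficiently large constant $K$. Then \eqref{b1} and \eqref{b2} hold. Moreover,
\begin{equation}\label{early}
b_t(x,\gamma)\le C_0,\qquad b_t(x,\gamma+\delta_y)\le C_0\,g(x,y)\qquad\text{for }t\le2\tau.
\end{equation}
It matters that $C_0$, unlike $C_1$, was fixed before $\tau$ and $q$. By Lemma~\ref{poisson},
\begin{equation}\label{means}
\E b_t(x,\gamma_t)=1+o(1),\qquad\E D_yb_t(x,\gamma_t)=c_t(x,y)+o(1)\,a(x,y).
\end{equation}

\subsection{Pointwise estimates}

For $s<t$, the expected density of pairs of births at $(y,s)$ and $(x,t)$ is
$$\pi(y,s;x,t)=\E\big[b_s(y,\gamma_s)\,\big(P_{s,t}b_t(x,\cdot)\big)(\gamma_s+\delta_y)\big].$$

\begin{proposition}\label{point}
We have
\begin{gather}
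\big|\pi(y,s;x,t)-\E b_s(y,\gamma_s)\,\E b_t(x,\gamma_t)\big|\le C(\hat a+a\circ\hat a)(x,y),\label{pi1}\\
\pi(y,s;x,t)=g(x,y)\,(1+o(1)).\label{pi2}
\end{gather}
\end{proposition}

\begin{proof}
If $|D_zG|\le Wa(x,z)$ for all $z$, then \eqref{d1} and \eqref{cov2} give
\begin{equation}\label{aux}
\big|\Cov\big(b_s(y,\gamma_s),(P_{s,t}G)(\gamma_s)\big)\big|\le CW(a\circ\hat a)(x,y).
\end{equation}
Put $F=b_t(x,\cdot)$. The difference in \eqref{pi1} is the sum of the covariance in \eqref{aux}, with $G=F$, and of $\E[b_s(y,\gamma_s)(D_yP_{s,t}F)(\gamma_s)]$. The latter is at most $C\hat a(x,y)$ in modulus by \eqref{d1}. This proves \eqref{pi1}.

Next put $G=F(\cdot+\delta_y)$. By Lemma~\ref{rate}, this function satisfies the assumptions of Lemma~\ref{poisson} with $W=C(1+c_t(x,y))$. Therefore
\begin{equation}\label{aux2}
\E G(\gamma_t)=(1+c_t(x,y))(1+o(1)).
\end{equation}
Let $L^y_r$ and $P^y_{s,t}$ correspond to the rate $b_r(\cdot,\gamma+\delta_y)$. Then $(P_{s,t}F)(\gamma+\delta_y)=(P^y_{s,t}G)(\gamma)$, and
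$$P^y_{s,t}G-P_{s,t}G=\int_s^tP^y_{s,r}(L^y_r-L_r)P_{r,t}G\,dr.$$
By \eqref{b1} and \eqref{d1}, the right-hand side is bounded in modulus by $CW(a\circ\hat a)(x,y)$. Together with \eqref{aux}, this gives
$$\big|\pi(y,s;x,t)-\E b_s(y,\gamma_s)\,\E G(\gamma_t)\big|\le CW(a\circ\hat a)(x,y).$$
If $g(x,y)=0$, then $W=0$ and $G=0$, so $\pi=0$. If $g(x,y)>0$, then \eqref{pi2} follows from \eqref{ahat}, \eqref{c1}, \eqref{means} and \eqref{aux2}.
\end{proof}

\subsection{The covariance operator}

Pointwise estimates say nothing about fluctuations on large scales. These are controlled by the next statement.

\begin{proposition}\label{variance}
For every bounded function $u$,
$$\big|\Var\langle\gamma_1,u\rangle-((\mathbf 1+\mathbf h)u,u)\big|\le(\alpha(\tau)+o(1))\|u\|_2^2.$$
\end{proposition}

\begin{proof}
We may assume that $\|u\|_2=1$. Put $U_s=P_{s,1}\langle\cdot,u\rangle$ and $v=\T|u|$. Lemma~\ref{diff}, with $\ell=|u|$ and $\ell'=0$, gives
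$$|D_xU_s|\le v(x),\qquad|D_xD_yU_s|\le m(x,y),\qquad m:=C_1(\T\otimes\T)\ell''.$$
By Schur's test and \eqref{a},
$$\|\ell''\|_2^2=\int_{X^2}a^{\circ2}(x,x')^2\,v(x)v(x')\,\sigma(dx)\sigma(dx')\le\sup_xa^{\circ4}(x,x)\,\|v\|_2^2=o(1).$$
Hence $\|m\|_2=o(1)$. Let $\psi_s(x)$ and $\Delta_s(x)$ be the mean and the standard deviation of $D_xU_s(\gamma_s)$. By \eqref{cov2}, $\Delta_s(x)\le C\|m(x,\cdot)\|_2$, so that $\|\Delta_s\|_2=o(1)$.

In formula \eqref{cov1} for the variance, replace $(D_xU_s)^2$ by $\psi_s(x)^2$. The error is at most $2C_1\int_0^1\int v\Delta_s\,d\sigma\,ds=o(1)$. In view of \eqref{means}, we get
\begin{equation}\label{v1}
\Var\langle\gamma_1,u\rangle=\int_0^1\|\psi_s\|_2^2\,ds+o(1).
\end{equation}

To find $\psi_s$, evaluate \eqref{duhamel} at $\gamma_s$ and take the expectation:
$$\psi_s(y)=u(y)+\int_s^1\!\int_X\E\big[D_yb_r(x,\gamma_r)\,(D_xU_r)(\gamma_r+\delta_y)\big]\,\sigma(dx)\,dr.$$
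By \eqref{b1} and \eqref{means}, the expectation on the right differs from $c_r(x,y)\psi_r(x)$ by at most
$$a(x,y)\big(C_1\Delta_r(x)+C_1m(x,y)+o(1)v(x)\big).$$
After integration over $x$, each of these three terms has norm $o(1)$ in $L^2(\sigma(dy))$. For the first and third this follows from Schur's test. For the second it follows from
$$\Big(\int_Xa(x,y)m(x,y)\,\sigma(dx)\Big)^2\le\|a\|_\infty\|a\|_\Sch\,\|m(\cdot,y)\|_2^2.$$
Using \eqref{c2}, we conclude that $\psi_s=u+\int_s^1p_r(\mathbf h)\psi_r\,dr$, up to an error of norm $o(1)$. Gronwall's inequality now gives
$$\Big\|\psi_s-\exp\Big(\int_s^1p_r(\mathbf h)\,dr\Big)u\Big\|_2=o(1).$$
So by \eqref{v1}, the variance is $(\Sigma(\mathbf h)u,u)+o(1)$, where
$$\Sigma(z):=\int_0^1\exp\Big(2\int_s^1p_r(z)\,dr\Big)ds.$$
With $z/(1+rz)$ in place of $p_r(z)$, this integral would be
$$\int_0^1\Big(\frac{1+z}{1+sz}\Big)^2ds=1+z.$$
Hence \eqref{poly} implies $|\Sigma(z)-(1+z)|\le\alpha(\tau)$ on $J$.
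\end{proof}

Let $\rho_1$ and $\rho_2$ be the correlation functions of $\gamma_1$, namely
\begin{gather*}
\rho_1(x)=\int_0^1\E b_t(x,\gamma_t)\,dt=1+o(1),\\
\rho_2(x,y)=\int_0^1\!\int_0^t\big(\pi(y,s;x,t)+\pi(x,s;y,t)\big)\,ds\,dt.
\end{gather*}
We define the error kernel
\begin{equation}\label{f}
f:=\frac{\kappa^2}{\eta^2}\Big(g-\frac{\rho_2}{\rho_1\otimes\rho_1}\Big).
\end{equation}

\begin{corollary}\label{error}
The kernel $f$ is symmetric, and
$$|f|\le o(1)\,g,\qquad\|f\|_\Sch\le C,\qquad\|\mathbf f\|\le\frac\tau{6C_0}.$$
\end{corollary}

\begin{proof}
The first estimate follows from \eqref{pi2}. By \eqref{pi1}, $\|\rho_2-\rho_1\otimes\rho_1\|_\Sch\le C$, and with (A) this gives the second. Since $\rho_1=1+o(1)$, formula \eqref{var} now shows that
$$\Var\langle\gamma_1,u\rangle=((\mathbf 1+\mathbf h)u,u)-\frac{\eta^2}{\kappa^2}(\mathbf fu,u)+o(1)\|u\|_2^2.$$
The third estimate follows from Proposition~\ref{variance} and \eqref{tau}.
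\end{proof}

\section{Exact correction of the pair correlations}\label{exact}

Let $\gamma'$ and $\gamma''$ consist of the points born in the time intervals $[0,\tau]$ and $(\tau,2\tau]$, respectively. We will attach random signs to these points so that the correlations of the signs reproduce $f$.

\begin{proposition}\label{signs}
On an extension of the probability space there are random signs $\zeta_x=\pm1$, $x\in\gamma'\cup\gamma''$, which have mean zero conditionally on the whole birth process, and which satisfy
\begin{equation}\label{signid}
\E\sum_{\substack{x,y\in\gamma'\cup\gamma''\\x\ne y}}\zeta_x\zeta_y\,\phi(x,y)=\int_{X^2}\phi f\,d\sigma^{\otimes2}
\end{equation}
for every kernel $\phi$.
\end{proposition}

We begin with a lemma in which the norm of a matrix is its norm as an operator between $\ell^2$ spaces.

\begin{lemma}\label{krivine}
Let $I'$, $I''$ be disjoint finite sets, and let $M$ be a real matrix indexed by $I'\times I''$ with $\|M\|\le\frac12$. There are mean zero random signs $(\zeta_x)_{x\in I'\cup I''}$ such that $\E\zeta_x\zeta_y=M(x,y)$ for $x\in I'$, $y\in I''$, and $\E\zeta_x\zeta_y=0$ for distinct $x,y$ from the same set.
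\end{lemma}

\begin{proof}
The norm is submultiplicative for the entrywise product. Hence the matrix $\widetilde M$ with entries $\sin(\frac\pi2M(x,y))$ has norm at most $\sinh\frac\pi4<1$. So there is a centered Gaussian vector whose covariance matrix has identity diagonal blocks and the off-diagonal block $\widetilde M$. Take the signs of its coordinates. Standard Gaussian variables with correlation $r$ have signs with correlation $\frac2\pi\arcsin r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{signs}]
By \eqref{early}, we can construct the birth process up to time $2\tau$ as follows. Take a Poisson process $\Pi$ on $X\times[0,2\tau]$ with intensity $C_0\,\sigma\otimes dt$, and give its points independent marks that are uniform on $[0,1]$. A point $(x,t)$ is born if its mark is smaller than $b_t(x,\gamma_{t-})/C_0$. Let $\Pi'$ and $\Pi''$ be the parts of $\Pi$ in the two time intervals. We identify points of $\Pi$ with their positions, which are almost surely distinct.

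{\it Step 1. Discarding rare points.} Consider a rule that selects subsets $G'\subset\Pi'$ and $G''\subset\Pi''$ without looking at the marks. Add to $\Pi$ two points $(x,s)$ and $(y,t)$ with $s\le\tau<t\le2\tau$. We call the rule {\it generous} if the probability that one of the added points is not selected is $o(1)$, uniformly in these points. We claim that, for a generous rule, the expected counting measure of $(\gamma'\cap G')\times(\gamma''\cap G'')$ has a density of the form
\begin{equation}\label{dens}
\tau^2g(x,y)\,(1+o(1))
\end{equation}
with respect to $\sigma^{\otimes2}$.

For $\gamma'\times\gamma''$ itself this follows from \eqref{pi2}. If $x\in\gamma'$ and $y\in\gamma''$, then by \eqref{early} the mark of $y$ is smaller than $g(x,y)$. This mark is independent of the selection. So by the Mecke identity, the pairs in $\gamma'\times\gamma''$ that are lost have density at most $(C_0\tau)^2g(x,y)\,o(1)$. This proves the claim.

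{\it Step 2. The main part of $f$.} Put $\lambda=\tau/(6C_0)$ and $\nu=C_0\tau\sigma$. After a linear change of time, $\Pi'$ and $\Pi''$ are independent Poisson processes on $X\times[0,1]$ with intensity $\nu\otimes dt$.

Apply Lemma~\ref{select} of the Appendix to $\Pi'$, with the vectors $v_x=f(x,\cdot)\in L^2(\sigma)$ and $A=C_0\tau\lambda^2$. This is allowed because $\|\mathbf f\|\le\lambda$. We get a set $G_1'\subset\Pi'$ for which the map $w\mapsto((v_x,w))_{x\in G_1'}$ has squared norm at most $3A$. Passing to the adjoint map, we find that
$$\int_X\Big(\sum_{x\in G_1'}z_xf(x,y)\Big)^2\nu(dy)\le3C_0\tau A\sum_{x\in G_1'}z_x^2$$
for all real numbers $z_x$. So, given $\Pi'$, we may apply Lemma~\ref{select} to $\Pi''$, with the vectors $\tilde v_y=(f(x,y))_{x\in G_1'}\in\ell^2(G_1')$ and the constant $3C_0\tau A$. We get $G_1''\subset\Pi''$ such that the matrix $(f(x,y))$ indexed by $G_1'\times G_1''$ has norm at most $(9C_0\tau A)^{1/2}=\tau^2/2$.

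This rule is generous. Indeed, $\|f\|_\infty=o(1)$, so $\|v_x\|_2^2\le\|f\|_\infty\|f\|_\Sch=o(1)$. Also, with one point added to $\Pi'$,
$$\E\|\tilde v_y\|^2\le\|f\|_\infty^2+C_0\tau\|f\|_\infty\|f\|_\Sch=o(1).$$
It remains to use part (ii) of Lemma~\ref{select}.

Let $\pi_1$ be the density \eqref{dens} for this rule. Define a matrix $M_1$ on $\gamma'\times\gamma''$ to be equal to $f/(2\tau^2)$ on $G_1'\times G_1''$ and to zero elsewhere. Then $\|M_1\|\le\frac14$.

{\it Step 3. The remainder.} Put
$$r:=\frac f2-\frac{f\pi_1}{2\tau^2}=-\frac{fh}2+o(1)\,fg.$$
Since $|f|\le o(1)g$, there is a number $\beta=o(1)$, $\beta>0$, such that
$$|r|\le\beta\,g\,n,\qquad n:=|h|+|f|.$$
The kernel $n$ is symmetric, and $\|n\|_\infty+\|n\|_\Sch\le C$. Define
\begin{align*}
G_2'&=\Big\{x\in\Pi':\sum_{y\in\Pi''}n(x,y)\le\beta^{-1/2}\Big\},\\
G_2''&=\Big\{y\in\Pi'':\sum_{x\in\Pi'}n(x,y)\le\beta^{-1/2}\Big\}.
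\end{align*}
By Markov's inequality this rule is generous. Let $\pi_2$ be its density \eqref{dens}.

Define $M_2$ on $\gamma'\times\gamma''$ to be equal to $r/\pi_2$ on $G_2'\times G_2''$ and to zero elsewhere. Where $g=0$ we have $r=0$, and we read the quotient as zero. Then $|M_2|\le2\beta n/\tau^2$. So all row and column sums of $|M_2|$ are at most $2\beta^{1/2}/\tau^2$, and $\|M_2\|\le\frac14$ by Schur's test.

{\it Step 4. The signs.} Conditionally on everything constructed so far, including the births after time $2\tau$, choose signs by Lemma~\ref{krivine} with $M=M_1+M_2$. The pairs $(x,y)\in\gamma'\times\gamma''$ contribute to the left-hand side of \eqref{signid} the integral of $\phi$ against
$$\frac f{2\tau^2}\,\pi_1+\frac r{\pi_2}\,\pi_2=\frac f2.$$
The pairs in $\gamma''\times\gamma'$ contribute the other half, because $f$ is symmetric. The remaining pairs contribute nothing.
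\end{proof}

\begin{proof}[Proof of Proposition~\ref{finite}]
Put $\zeta_x=0$ for the points born after time $2\tau$. Given the birth process and the signs, retain the points $x\in\gamma_1$ independently with probabilities
$$\frac\kappa{\rho_1(x)}+\eta\zeta_x.$$
These numbers lie in $[0,1]$, because $\rho_1=1+o(1)$. The signs have conditional mean zero, so the retained points have intensity $\kappa\sigma$. By \eqref{signid} and \eqref{f}, their second correlation function is
$$\kappa^2\frac{\rho_2}{\rho_1\otimes\rho_1}+\eta^2f=\kappa^2g.$$
They form a subset of $\gamma_1$, so they satisfy the Ruelle bound with constant $C_1$.
\end{proof}

\section{Structure factors and sphere packings}\label{appl}

In this section $X=\R^d$, $\sigma=\rho\,dx$, and $g$ is an even function of the difference $x-y$. We speak of the realizability of $(\rho,g)$. With $\hat h(k)=\int h(x)e^{-ik\cdot x}dx$, condition (P) means that $S=1+\rho\hat h\ge0$.

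\subsection{High density}

\begin{theorem}\label{highdens}
Let $u$ be an even, bounded and integrable function on $\R^d$ such that $S=1+\hat u$ is strictly positive. Then, for all sufficiently large $\rho$, there is a stationary point process with density $\rho$ and structure factor $S$.
\end{theorem}

\begin{proof}
Since $\hat u$ is continuous and vanishes at infinity, $S\ge\delta$ for some $\delta\in(0,1)$. Take $g=1+u/\rho$ and $\sigma=(1-\delta)^{-1}\rho\,dx$. The operator $\mathbf h$ is the Fourier multiplier $\hat u/(1-\delta)\ge-1$, so (P) holds. The norm $\|h\|_\Sch$ does not depend on $\rho$, and $\|h\|_\infty\to0$ as $\rho\to\infty$. By Remark~\ref{weak}, Theorem~\ref{main} applies for large $\rho$.
\end{proof}

\subsection{High dimension}

Let $V_d$ be the volume of the ball of radius $1$ in $\R^d$. If $g(x)=0$ for $|x|<1$, then any process realizing $(\rho,g)$ is a random packing of balls of diameter $1$, with covering fraction $\rho V_d2^{-d}$.

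\begin{theorem}\label{highdim}
For any $\Lambda\ge1$ and $\delta\in(0,1)$ there is $d_0$ such that the following holds for $d\ge d_0$. Let $g:\R^d\to[0,\Lambda]$ be a radial function that vanishes for $|x|<1$, and let
$$\int_{\R^d}|g-1|\,dx\le\Lambda V_d,\qquad\rho V_d\le\Lambda.$$
If $S=1+\rho\hat h\ge0$, then $g$ is the pair correlation function of a stationary packing with density $(1-\delta)\rho$.
\end{theorem}

\begin{proof}
Condition (A) holds with $\Lambda^2$ in place of $\Lambda$. We check that the quantities in (B) tend to zero uniformly as $d\to\infty$.

Let $d\ge4$, and let $\omega_d$ be the density of the first coordinate of a uniform point on the unit sphere. It is even and unimodal, vanishes at $\pm1$, and $2\omega_d(0)\le\sqrt d$. Put $j_d(t)=\int\cos(tz)\,\omega_d(z)\,dz$. Integration by parts gives $|j_d(t)|\le\sqrt d/t$ for $t>0$.

Write $H=|h|$. Since $H$ is radial,
$$|h|^{\circ2}(x,0)=\rho\,(H*H)(x)=\frac\rho{(2\pi)^d}\int_{\R^d}\hat H(k)^2\,j_d(|k||x|)\,dk.$$
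Let $|x|\ge\frac12$. We have $|\hat H|\le\Lambda V_d$ and $V_d\le(2\pi e/d)^{d/2}$. So the region $|k|\le d/10$ contributes at most
$$\Lambda^3V_d^2\Big(\frac d{20\pi}\Big)^d\le\Lambda^3\Big(\frac e{10}\Big)^d.$$
By Plancherel's formula, the remaining region contributes at most $20\,d^{-1/2}\rho\int H^2\,dx\le20\Lambda^3d^{-1/2}$. Denote the sum of these two bounds by $\varepsilon_d$. Then $|h|^{\circ2}(x,0)\le\varepsilon_d$ for $|x|\ge\frac12$, and in particular on the set $\{g>0\}$. Everywhere we have $|h|^{\circ2}\le\Lambda^3$. Splitting the integral at $|x|=\frac12$, we get
$$|h|^{\circ4}(0,0)=\rho\int_{\R^d}|h|^{\circ2}(x,0)^2\,dx\le\Lambda^4\varepsilon_d+\Lambda^72^{-d}.$$
Since $\varepsilon_d\to0$, Theorem~\ref{main} applies.
\end{proof}

\begin{corollary}\label{step}
Fix $\Lambda\ge1$. For each $d$, let $g_d:\R^d\to[0,1]$ be radial, with $g_d(x)=0$ for $|x|<1$ and $\int(1-g_d)\le\Lambda V_d$. Let $\bar\rho_d$ be the supremum of the densities at which $g_d$ is realizable. Then
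$$\lim_{d\to\infty}\bar\rho_d\int_{\R^d}(1-g_d)\,dx=1.$$
In particular, the supremum of the covering fractions at which the step function is realizable is $(1-o(1))2^{-d}$.
\end{corollary}

\begin{proof}
Since $h\le0$, the minimum of $S$ is $S(0)=1-\rho\int(1-g_d)$. This gives the upper bound. If $S(0)=0$, then $\rho V_d\le1$, and Theorem~\ref{highdim} gives the lower bound.
\end{proof}

\begin{remark}
Theorem~\ref{highdim} is not confined to covering fractions below $2^{-d}$. Let $g$ be equal to $0$ for $|x|<1$, to $2$ for $1\le|x|^d\le2$, and to $1$ elsewhere. Integration by parts gives $|tj_d'(t)|\le\int|(z\omega_d(z))'|\,dz\le2$, so that $|j_d(t)-j_d(t')|\le2|\log(t/t')|$. Therefore
$$|\hat h(k)|\le V_d\int_0^1\big|j_d\big(|k|(1+s)^{1/d}\big)-j_d\big(|k|s^{1/d}\big)\big|\,ds\le\frac{4\log2}d\,V_d.$$
Thus, for any fixed $\lambda$ and all large $d$, there is a stationary packing with covering fraction $\lambda2^{-d}$ and exactly this pair correlation function. Its pair correlations vanish identically beyond the distance $2^{1/d}$.
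\end{remark}

\subsection{Two obstructions}

On the line, conditions \eqref{nec} allow the step function up to $\rho=\frac12$, and the simulations in \cite{CTS} suggested that this value is attained. It is not. The proof starts from the case of equality in Yamada's variance inequality \cite{Yamada}.

\begin{proposition}\label{line}
For $d=1$, the supremum of the densities at which $g=\chi_{\{|x|\ge1\}}$ is realizable is strictly less than $\frac12$.
\end{proposition}

\begin{proof}
The hard core bounds the number of points in each interval. As in Lemma~\ref{compact}, it follows that the set of realizable densities is closed. So it suffices to exclude $\rho=\frac12$.

Suppose this density is realized, and put $Y(x)=\gamma((0,x])-x/2$ for $x\ge0$. By \eqref{var}, an increment of $Y$ over an interval of length $l\ge1$ has mean zero and variance $l/2-(2l-1)/4=\frac14$. If $l$ is an odd integer, the increment lies in $\mathbb Z+\frac12$, so it equals $\pm\frac12$ almost surely. Fix $x$. Every term of the sequence $(Y(x+2j))_{j\ge1}$ then differs by $\pm\frac12$ from every term of $(Y(x+1+2j))_{j\ge1}$. Hence one of these two sequences is constant.

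Let $\overline Y_n(x)=n^{-1}\sum_{j=1}^nY(x+2j)$. Almost surely there are $x\in\{0,1\}$ and $x'\in\{\frac12,\frac32\}$ whose sequences are both constant. The two constants differ by an element of $\mathbb Z\pm\frac14$, so $|\overline Y_n(x)-\overline Y_n(x')|\ge\frac14$ for all $n$. On the other hand, increments of $Y$ over intervals at distance at least $1$ are uncorrelated. So each of the four differences $\overline Y_n(x)-\overline Y_n(x')$ tends to zero in mean square. This is a contradiction.
\end{proof}

The conjecture in \cite{TS} places no bounds on the height of $g$ or on $\rho\int|g-1|$. In that generality it fails.

\begin{proposition}\label{false}
For every sufficiently large $d$ there exist $\rho>0$ and a bounded radial function $g\ge0$, equal to $0$ for $|x|<1$ and to $1$ for $|x|>2$, such that $S\ge\frac12$, but neither $(\rho,g)$ nor $(\rho/2,g)$ is realizable.
\end{proposition}

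\begin{proof}
There are no $d+2$ equidistant points in $\R^d$. By compactness, there is $\beta\in(0,1)$ such that no $d+2$ points have all their mutual distances in $[1,1+\beta]$. Let $A=\{x:1\le|x|\le1+\beta\}$, denote its volume by $|A|$, and put
$$g=\chi_{\{|x|\ge1\}}+\frac{4d}{\rho|A|}\,\chi_A.$$
With $\nu=d/2-1$, we have $j_d(t)=\Gamma(\nu+1)(2/t)^\nu J_\nu(t)$. The Bessel function $J_\nu$ is positive on $(0,\nu]$ and is bounded by $1$ in modulus, see \cite{Watson}. Therefore
$$S\ge1-\rho V_d-4d\,\Gamma(\nu+1)(2/\nu)^\nu.$$
By Stirling's formula, the last term is exponentially small in $d$. So $S\ge\frac12$ if $d$ is large and $\rho$ is small.

Suppose $(\rho/2,g)$ is realized. Call two points neighbors if their difference lies in $A$. Let $Z$ be the number of pairs $(x,y)$ of neighbors with $x$ in the unit cube $Q$. Then $\E Z\ge\rho d$. The points that have at most $d$ neighbors contribute at most $\rho d/2$ to this expectation.

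If a point of $Q$ has more than $d$ neighbors, then two of these are at a distance greater than $1+\beta$, and both lie within distance $2$ of $Q$. As $g=1$ at such distances, this event has probability at most $K\rho^2$, where $K$ depends only on $d$. Because of the hard core, we may also assume that $Z\le K$. Thus $\rho d\le\rho d/2+K^2\rho^2$, which is false for small $\rho$. By thinning, $(\rho,g)$ is not realizable either.
\end{proof}

\section{An open problem}\label{open}

Theorem~\ref{highdim} and Proposition~\ref{false} leave open how fast $\Lambda$ may grow with $d$. Our proof yields only a very slow growth, because the constant $C_1$ is exponentiated in the definition of $\T$.

Independent sets in sparse random graphs suggest that, for a general space $X$, Theorem~\ref{main} should hold up to $\Lambda$ of order $\log(1/\varepsilon)$ and not beyond. For packings, this would correspond to covering fractions of order $d\,2^{-d}$. Going much further would require finer properties of Euclidean space than (B). The constructions in \cite{CJMS,Klartag} reach the orders $(d\log d)\,2^{-d}$ and $d^2\,2^{-d}$, but they do not prescribe the pair correlations. The exponential improvement predicted in \cite{TS} requires $\Lambda$ exponential in $d$, and uses functions $g$ with a Dirac mass at contact. Our results neither prove nor refute that prediction.

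It would also be interesting to know whether the step function is realizable at the covering fraction $2^{-d}$ itself when $d$ is large. Then $S(0)=0$, so the correction in Section~\ref{exact} would have to conserve the number of points locally.

\appendix
\renewcommand{\thesection}{A}
\section*{Appendix: A selection lemma for Poisson processes}
\setcounter{theorem}{0}
\setcounter{equation}{0}

\begin{lemma}\label{select}
Let $\nu$ be a finite measure on $X$, and let $x\mapsto v_x$ be a bounded measurable map into a real separable Hilbert space $\mathcal H$. Suppose that, for some $A>0$,
$$\int_X(v_x,w)^2\,\nu(dx)\le A\|w\|^2,\qquad w\in\mathcal H.$$
There is a measurable rule that selects a subset $G$ of every finite set $\Pi\subset X\times[0,1]$ with distinct time coordinates, and has the following properties.

{\rm(i)} For all $w\in\mathcal H$, we have $\sum_{(x,t)\in G}(v_x,w)^2\le3A\|w\|^2$.

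{\rm(ii)} Let $\Pi$ be Poisson with intensity $\nu\otimes dt$. For every $(x,t)$, the probability that this point is not selected from $\Pi\cup\{(x,t)\}$ is at most $2\|v_x\|^2/A$.
\end{lemma}

\begin{proof}
Write $v\otimes v$ for the operator $w\mapsto(v,w)v$. We examine the points in the order of time. Let $B_t$ be the sum of $v_x\otimes v_x$ over the points selected up to time $t$, and put
$$R_t=\big(A(1+2t)\mathbf 1-B_t\big)^{-1}.$$
A point $(x,t)$ is selected if and only if $(R_{t-}v_x,v_x)\le\frac12$. In that case, by the Sherman--Morrison formula,
$$R_t=R_{t-}+\frac{R_{t-}v_x\otimes R_{t-}v_x}{1-(R_{t-}v_x,v_x)}\le R_{t-}+2\,R_{t-}v_x\otimes R_{t-}v_x\le2R_{t-}.$$
Between the jumps, $\frac d{dt}R_t=-2AR_t^2$. Thus $R_t$ remains a bounded positive operator, with norm at most $2^{|\Pi|}/A$. In particular, $B_1\le3A\mathbf 1$, which is (i).

Now let $\Pi$ be Poisson and fix $w\in\mathcal H$. The process $(R_tw,w)$ is integrable, and its drift is at most
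$$-2A\|R_tw\|^2+2\int_X(R_tw,v_x)^2\,\nu(dx)\le0.$$
Hence $\E(R_{t-}w,w)\le\|w\|^2/A$, where $R_{0-}:=R_0$. Adding the point $(x,t)$ does not change $R_{t-}$. So (ii) follows from Markov's inequality with $w=v_x$.
\end{proof}

\end{document}
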